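\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{statement}{}[section]
\newtheorem{definition}[statement]{Definition}
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corol}[statement]{Corollary}
\newtheorem{lemma}[statement]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medbreak}

\begin{document}

\title{\bf Solid hulls of Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it We study the sequences which are dominated by Taylor coefficients of functions in the Hardy space $H^p$, in the range $1\le p<2$ where their description was open. We show that they form a Banach lattice if and only if $p=1$ or the conjugate exponent of $p$ is an even integer, and we identify this lattice. For every other $p$, there is a sequence which lies in each Banach lattice containing $H^p$, hence satisfies every coefficient inequality valid in $H^p$, and which cannot be dominated.}

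\section{Introduction}

This paper is about the size of the Taylor coefficients $\hat f(n)$ of a function $f$ in the Hardy space $H^p$ of the unit disk. We identify $f$ with the sequence $(\hat f(n))_{n\ge0}$. Every torus $\T^d$ carries its normalized Haar measure, $e_n(x)={\rm e}^{in\cdot x}$ for $n\in\Z^d$, and $p'$ is the exponent conjugate to $p$.

A vector space of sequences is {\sl solid} if, together with $a$, it contains every $b$ such that $|b_n|\le|a_n|$ for all $n$. Following Anderson and Shields \cite{AS}, the {\sl solid hull} $S(H^p)$ is the smallest solid vector space containing $H^p$. Thus $a\in S(H^p)$ when there are $f_1,\dots,f_m\in H^p$ with
$$|a_n|\le|\hat f_1(n)|+\dots+|\hat f_m(n)|\qquad\hbox{for every }n\ge0.$$
We then say that $f_1,\dots,f_m$ {\sl dominate} $a$. The definition is often given with $m=1$; our results hold for both versions.

The hull is known in two ranges. For $2\le p\le\infty$ it is $\ell^2$, by Kislyakov's analytic version \cite{K} of the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}. For $0<p<1$, Jevti\'c and Pavlovi\'c \cite{JP} proved that it is defined by the condition
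$$\sum_{k\ge0}2^{-k(1-p)}\max_{n\le2^k}|a_n|^p<\infty .$$
The range in between remained open (see for instance \cite{BT}).

\medskip
{\bf Problem:} {\sl What is the solid hull of $H^p$ when $1\le p<2$?}
\medskip

The classical inequalities of Hardy, Paley and Hausdorff--Young give necessary conditions for membership. One may hope that all inequalities of this kind, taken together, are also sufficient, as they are in the two known ranges. We determine exactly when this is so. The answer depends on the arithmetic nature of $p'$, and it is negative for all but countably many $p\in[1,2)$.

The closest earlier work concerns majorants. Hardy and Littlewood \cite{HL} showed that, when $p'$ is even, the coefficients of a function of $L^p$ are dominated by those of a function of $L^p$ with nonnegative coefficients. This fails for the other values of $p\in(1,2)$: see Bachelis \cite{Ba} and Fournier \cite{F}, and \cite{GR,MS} for quantitative versions. Those counterexamples show that a dominating function cannot always be given positive coefficients. They do not tell whether the sequences which can be dominated form a normed space, which is the question here.

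The results are stated in Section 2. Section 3 is short and deals with the exponents for which a formula exists. The rest of the paper concerns the other exponents. Section 4 collects what we need on almost extremal functions for tensor products. In Section 5 we build a restriction inequality which has three essentially different kinds of extremal functions. Section 6 derives the counterexample from its tensor powers, and Section 7 gives the consequences for multipliers.

\section{The main results}

By a {\sl lattice} we mean a solid quasi-Banach space $X$ of sequences whose quasi-norm is monotone with respect to the modulus. It is {\sl $r$-convex}, for some $r>0$, if
$$\Big\|\Big(\sum|x_i|^r\Big)^{1/r}\Big\|_X\le C\Big(\sum\|x_i\|_X^r\Big)^{1/r}$$
for all finite families in $X$. Banach lattices are $1$-convex. Weighted $\ell^r$ spaces, mixed norm spaces and the space of \cite{JP} are all $r$-convex for some $r>0$.

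\begin{theorem}\label{main}
Let $1\le p<2$.
\begin{enumerate}
\item A sequence $a$ belongs to $S(H^1)$ if and only if there are numbers $c_{k,j}\ge0$ $(k\ge0$, $j\ge1)$ such that
\begin{equation}\label{h1}
|a_n|\le\sum_{2^k\le n}c_{k,\lfloor n/2^k\rfloor}\quad(n\ge1)\qquad\hbox{and}\qquad\sum_{k\ge0}\Big(\sum_{j\ge1}c_{k,j}^2\Big)^{1/2}<\infty .
\end{equation}
\item If $p'=2k$ is an even integer, $a$ belongs to $S(H^p)$ if and only if there is $C$ such that, for every finitely supported $b\ge0$,
\begin{equation}\label{even}
\sum_n|a_n|b_n\le C\Big(\sum_{n_1+\dots+n_k=m_1+\dots+m_k}b_{n_1}\cdots b_{n_k}b_{m_1}\cdots b_{m_k}\Big)^{1/2k}.
\end{equation}
\item For every other value of $p$, there is a sequence $a\notin S(H^p)$ which belongs to every lattice that contains $H^p$ and is $r$-convex for some $r>0$.
\end{enumerate}
\end{theorem}

In case 1, let $\|a\|$ be $|a_0|$ plus the infimum of the series in (\ref{h1}). In case 2, let $\|a\|$ be the best constant $C$. These are complete lattice norms. We shall see that one function suffices to dominate $a$, and that the least norm of such a function is equivalent to $\|a\|$. Hence:

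\begin{corol}\label{banach}
For $1\le p<2$, the solid hull of $H^p$ is a Banach lattice if and only if
$$p\in\Big\{1,\ \frac43,\ \frac65,\ \frac87,\ \dots\Big\}.$$
For the other values of $p$, it is not an $r$-convex lattice for any $r>0$.
\end{corol}

Part 2 is a reformulation of the majorant theorem of Hardy and Littlewood, and we include it for completeness. Part 3 is the main result. It gives no formula for the hull; it shows that no formula of the usual kind can exist. It rests on the following finite statement.

\begin{theorem}\label{cover}
Let $1<p<2$, with $p'$ not an even integer. There is $C_p$ such that, for all $m,K\ge1$, one can find a finitely supported sequence $\alpha\ge0$ and a finite family ${\cal F}$ of functions of norm at most $C_p$ in $H^p$ with the following properties.
\begin{enumerate}
\item[(a)] For each $n$, at least a quarter of the members $f$ of ${\cal F}$ satisfy $|\hat f(n)|\ge\alpha_n$.
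\item[(b)] No $m$ functions of norm at most $K$ in $H^p$ dominate $\alpha$.
\end{enumerate}
\end{theorem}

A gap of this type, between covering on average and covering everywhere, is the mechanism behind the lattices without any convexity studied by Kalton \cite{Ka}.

\section{The cases $p=1$ and $p'$ even}

{\bf Proof of Theorem \ref{main}, part 1.} We start with necessity. The estimate below is the one used by Sledd and Stegenga \cite{SS} to prove Fefferman's theorem on multipliers from $H^1$ to $\ell^1$.

By the atomic decomposition \cite{CW}, every $f\in H^1$ can be written $\hat f(0)+\sum\lambda_i\phi_i$ with $\sum|\lambda_i|\le C\|f\|_1$, where each $\phi_i$ has mean zero, is supported in an arc $I_i$ and is bounded by $1/|I_i|$. So it is enough to consider one such atom $\phi$, with $2^{-k-1}<|I|\le2^{-k}$. We may assume that $I$ is centered at $0$. Then $\hat\phi$ extends to $\R$, and Plancherel's theorem gives
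$$\int_\R|\hat\phi|^2\le2^{k+1},\qquad\int_\R|\hat\phi\,'|^2\le\pi^24^{-k}2^{k+1}.$$
Let $c_{k,j}$ be the maximum of $|\hat\phi|$ on $J=[j2^k,(j+1)2^k]$. Since
$$c_{k,j}^2\le2^{1-k}\int_J|\hat\phi|^2+2^{k+1}\int_J|\hat\phi\,'|^2,$$
we get $\sum_jc_{k,j}^2\le4+4\pi^2$. This takes care of all $n\ge2^k$. For $n<2^k$, the cancellation gives $|\hat\phi(n)|\le\pi n2^{-k}$, so we take $c_{l,1}=\pi2^{l+1-k}$ for $l<k$. These numbers have sum at most $2\pi$.

Conversely, assume (\ref{h1}). Put $D_k(z)=\sum_{0\le i<2^{k+1}}z^i$ and
$$f_k(z)=2^{-k}D_k(z)^2\sum_{j\ge1}c_{k,j}z^{(j-1)2^k}.$$
The coefficients of $f_k$ are nonnegative. Those of $D_k^2$ are at least $2^k$ on $[2^k,2^{k+1})$, so $\hat f_k(n)\ge c_{k,j}$ when $\lfloor n/2^k\rfloor=j\ge1$. By the Cauchy--Schwarz inequality,
$$\|f_k\|_1\le2^{-k}\|D_k\|_2\,\Big\|D_k\sum_jc_{k,j}z^{(j-1)2^k}\Big\|_2\le2\sqrt2\Big(\sum_jc_{k,j}^2\Big)^{1/2}.$$
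Hence $|a_0|+\sum_kf_k$ belongs to $H^1$ and dominates $a$.\cqfd

{\bf Proof of Theorem \ref{main}, part 2.} The right-hand side of (\ref{even}) is $C\|B\|_{2k}$, where $B=\sum b_nz^n$. Multiplying the $b_n$ by unimodular numbers does not increase this norm. So H\"older's inequality gives (\ref{even}) for $a=\hat f$, with $C=\|f\|_p$.

Conversely, assume (\ref{even}) with $C=1$ and $a\ne0$. The convex set of all $B$ with $b\ge0$ and $\sum|a_n|b_n\ge1$ does not meet the open unit ball of $L^{2k}$. By the Hahn--Banach theorem, there is $f$ in the unit ball of $L^p$ with $\re\int f\overline B\ge1$ on this set. Taking $B=z^n/|a_n|$ gives $|\hat f(n)|\ge|a_n|$. The Riesz projection of $f$ is the required function.\cqfd

\section{Toolbox: tensor products of rigid systems}

Until the end of Section 6, $1<p<2$, and $q=p'$ is not an even integer. We fix $s$ with $2<s<q$. Duality brackets are sesquilinear.

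A {\sl system} consists of a finite set $\Lambda\subset\Z^d$, a probability $\theta$ on $\Lambda$ with full support, and positive numbers $(b_n)_{n\in\Lambda}$. We identify it with the operator
$$T\colon L^s(\theta)\to L^q(\T^d),\qquad Tv=\sum_{n\in\Lambda}b_nv(n)e_n .$$
Its adjoint is the restriction operator
$$R\colon L^p(\T^d)\to L^{s'}(\theta),\qquad Rf(n)=\hat f(n)/a_n,\quad\hbox{where }a_n=\theta(n)/b_n .$$

\begin{definition}
Assume that $\|T\|=1$. A vector $u$ is {\sl extremal} if $\|u\|_s=\|Tu\|_q=1$. The system is {\sl rigid} if two extremal vectors such that $|Tu|=|Tu'|$ are always proportional.
\end{definition}

For an extremal $u$, we put $f_u=|Tu|^{q-2}Tu$. This is a continuous function with $\|f_u\|_p=1$ and $\langle Rf_u,u\rangle=1$. By the equality case of H\"older's inequality, $Rf_u=|u|^{s-2}u$.

The next proof is the tensorization argument of Beckner \cite{Be}, with the equality case of Minkowski's inequality used as in Lieb \cite{L}. It is essential that $\delta$ does not depend on $T'$.

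\begin{lemma}\label{tensor}
Let $T$ be rigid and let $T'$ be a system of norm $1$.
\begin{enumerate}
\item The system $T\otimes T'$ has norm $1$, and its extremal vectors are the products of extremal vectors. It is rigid if $T'$ is rigid.
\item For every $\eta>0$ there is $\delta>0$, depending only on $T$ and $\eta$, with the following property. If $\|\varphi\|_p=1$ and $\|(R\otimes R')\varphi\|_{s'}\ge1-\delta$, then there are an extremal vector $u$ of $T$ and a function $\varphi'$ with $\|\varphi'\|_p=1$ such that
$$\|\varphi-f_u\otimes\varphi'\|_p\le\eta .$$
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $v$ be a unit vector of $L^s(\theta\otimes\theta')$, with sections $v_{n'}=v(\cdot,n')$. Let $\nu$ be the probability on the unit sphere of $L^s(\theta)$ which gives mass $\theta'(n')\|v_{n'}\|_s^s$ to $v_{n'}/\|v_{n'}\|_s$. Applying $\|T'\|=1$ at each point of $\T^d$, we get
$$\|(T\otimes T')v\|_q^s\le\Theta(\nu):=\Big\|\int|Tw|^s\,d\nu(w)\Big\|_{q/s}\le1 .$$
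The space $L^{q/s}$ is strictly convex. So $\Theta(\nu)=1$ forces $\nu$ to be carried by extremal vectors with the same $|Tw|$, that is, by the multiples of one extremal vector. In that case
$$\Delta(\nu):=\inf_{u\ \rm extremal}\int{\rm dist}(w,\C u)^s\,d\nu(w)$$
vanishes. Note that $\Delta(\nu)^{1/s}$ is the distance from $v$ to the vectors $u\otimes v'$ with $u$ extremal. Part 1 follows.

The functions $\Theta$ and $\Delta$ are continuous on the compact set of all probabilities on the sphere, and this set does not depend on $T'$. Hence $\Delta(\nu)$ is small when $\Theta(\nu)$ is close to $1$.

Given $\varphi$ as in part 2, choose a unit vector $v$ with $\re\langle\varphi,(T\otimes T')v\rangle\ge1-\delta$. As $\delta\to0$, the function $(T\otimes T')v$ comes within $o(1)$ of some $Tu\otimes G$ with $\|G\|_q=1$, uniformly in $T'$. So $\re\langle\varphi,Tu\otimes G\rangle\ge1-o(1)$. By the uniform convexity of $L^p$, $\varphi$ is within $o(1)$ of $f_u\otimes|G|^{q-2}G$.\cqfd

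Here is a first example. We have
$$\|v_1{\rm e}^{ix}+v_2{\rm e}^{-ix}\|_q^q=\int_\T\big(|v_1|^2+|v_2|^2+2|v_1v_2|\cos x\big)^{q/2}.$$
When $|v_1|^2+|v_2|^2$ is fixed, this increases strictly with $|v_1v_2|$. So the system with $\Lambda=\{-1,1\}$, $\theta$ uniform and $b_n=\|2\cos\|_q^{-1}$ has norm $1$, and its extremal vectors are the unimodular ones. It is rigid, since $|Tv|$ determines $v_1\overline{v_2}$.

Put $P(x)=\prod_{j\le d}2\cos x_j$. Lemma \ref{tensor} shows that every $Q$ with spectrum in $\{\pm1\}^d$ satisfies
\begin{equation}\label{base}
\|Q\|_q\le\|P\|_q\,\|\hat Q\|_s ,
\end{equation}
with equality only for the multiples of translates of $P$. Moreover, two of these which have the same modulus are proportional. Here and in the next section, norms of coefficient sequences are taken with respect to the uniform probability on the spectrum.

\section{A system with three kinds of extremal functions}

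\begin{proposition}\label{three}
There are a rigid system on $\T^{19}$, frequencies $\nu_1,\nu_2,\nu_3\in\Z^{19}$ and a number $\beta>0$ such that:
\begin{enumerate}
\item every extremal vector is unimodular;
\item for every extremal $u$, one of the three numbers $\hat f_u(\nu_i)$ is zero and the other two have modulus at least $\beta$;
\item calling the index of the vanishing coefficient the {\sl colour} of $u$, all three colours occur.
\end{enumerate}
\end{proposition}

We take $d=18$ and perturb the inequality (\ref{base}) by adding frequencies in a new variable. At second order, the perturbation is governed by the form $\int|P|^{q-2}|V|^2$, which we study first.

\subsection{A Toeplitz form}

For $j\in\Z$, put
$$w(j)=\int_\T|\cos x|^{q-2}{\rm e}^{-2ijx}\Big/\int_\T|\cos x|^{q-2}.$$
This sequence is even, $w(0)=1$, and a classical computation gives
$$\frac{w(j+1)}{w(j)}=\frac{q/2-1-j}{q/2+j}\qquad(j\ge0).$$
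Since $q/2$ is not an integer, no $w(j)$ vanishes, and the ratio tends to $-1$. This is the only place where the hypothesis on $q$ is used. Put
$$c=w(1)^2\in(0,1),\qquad\kappa=w(1)w(k-1)w(k).$$
For large $k$, the number $\kappa$ is negative, and it tends to $0$ as $k\to\infty$.

Let $G=\Z_3^3$, with the six linear forms
$$\ell_1,\dots,\ell_6\ =\ g_1,\ \ g_2,\ \ g_3,\ \ g_2-g_3,\ \ g_3-g_1,\ \ g_1-g_2 .$$
We index the $18$ coordinates by the pairs $(i,t)$ with $1\le i\le6$ and $t\in\Z_3$. The group $G$ permutes them by $(i,t)\mapsto(i,t+\ell_i(g))$. Define $m\in\Z^{18}$ by
$$m(i,\cdot)=(0,1,k)\quad\hbox{for }i\le3,\qquad m(i,\cdot)=(0,0,1)\quad\hbox{for }i\ge4,$$
and let $m_g(i,t)=m(i,t+\ell_i(g))$. For a large integer $A$, let
$$D=\big\{\big(\epsilon_j(A+2m_g(j))\big)_j\ :\ \epsilon\in\{\pm1\}^{18},\ g\in G\big\}.$$
We identify $D$ with $\{\pm1\}^{18}\times G$. It is invariant under $G$ and under the changes of sign of the coordinates. The cyclic shift of $(g_1,g_2,g_3)$ permutes the forms $\ell_i$, so it induces one more permutation $\sigma$ of the coordinates which preserves $D$.

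Let $\Xi$ be the set of the six nonconstant vectors $\xi\in\{\pm1\}^3$. The cyclic shift and $\xi\mapsto-\xi$ together act transitively on $\Xi$. With $\omega={\rm e}^{2i\pi/3}$, put
$$\chi_\xi(\epsilon,g)=\omega^{\xi\cdot g},\qquad V_\xi=\sum_{\gamma\in D}\chi_\xi(\gamma)e_\gamma,\qquad E={\rm span}\{\chi_\xi:\xi\in\Xi\}.$$
Finally, for $r=1,2,3$, let $m^r$ agree with $m$ at the coordinates $(i,t)$ with $i\in\{r,r+3\}$ and vanish at the others. Put $\gamma_r=(A+2m^r(j))_j$.

\begin{lemma}\label{toeplitz}
One can choose $k$ and $A$ so that:
\begin{enumerate}
\item the top eigenspace of the form $B(v)=\int|P|^{q-2}\big|\sum_Dv(\gamma)e_\gamma\big|^2$ on $\C^D$ is $E$;
\item the coefficient of $|P|^{q-2}V_\xi$ at $\gamma_r$ is nonzero whenever the two entries of $\xi$ other than $\xi_r$ are opposite.
\end{enumerate}
\end{lemma}

{\bf Proof.} The form $B$ commutes with the changes of sign. For a set $J$ of coordinates, on the vectors $v(g)\prod_{j\in J}\epsilon_j$ its matrix is, up to a positive factor independent of $J$,
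$$K_J(g,g')=\prod_j\big[w(m_g(j)-m_{g'}(j))\pm w(A+m_g(j)+m_{g'}(j))\big],$$
with the minus sign for $j\in J$. As $A\to\infty$, this tends to $K(g-g')$, where
$$K(h)=\kappa^{\#\{i\le3\,:\,\ell_i(h)\ne0\}}\ c^{\#\{i\ge4\,:\,\ell_i(h)\ne0\}}.$$
Let $\phi(0)=2$ and $\phi(\pm1)=-1$ on $\Z_3$. The eigenvalue of $K$ at the character $\xi\in\Z_3^3$ is
$$1+\kappa c^2\sum_i\phi(\xi_i)+\kappa^2\sum_{i<j}\big(c^2\phi(\xi_i+\xi_j)+c^3\phi(\xi_i-\xi_j)\big)+O(\kappa^3).$$
Since $\kappa<0$, the first order term is largest when no $\xi_i$ vanishes. Among such $\xi$, a pair of opposite entries contributes $3c^2(1-c)>0$ more to the second order term than a pair of equal entries. We fix $k$ so large that the eigenvalues at $\Xi$ exceed all the others.

The matrix $K_\emptyset$ is real, symmetric, and invariant under $G$ and $\sigma$. So it is diagonalized by the characters, and its six eigenvalues at $\Xi$ are equal. For large $A$ they are the largest ones.

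Now let $A\to\infty$ through integers with $w(A)>0$. Since $w(A+j)/w(A)\to(-1)^j$, we have
$$K_\emptyset-K_J=2w(A)\Big(\sum_{j\in J}B_j+o(1)\Big),$$
where
$$B_j(g,g')=(-1)^{m_g(j)+m_{g'}(j)}\prod_{l\ne j}w(m_g(l)-m_{g'}(l)).$$
The points $m_g$ remain distinct when one coordinate is deleted. Hence $B_j$ is the Gram matrix of distinct characters, up to signs, for a weight which is positive almost everywhere. So it is positive definite. Therefore $K_J<K_\emptyset$ for $J\ne\emptyset$ and large $A$, which proves part 1.

For part 2, take $r=3$; the other cases follow by applying $\sigma$. As $A\to\infty$, the coefficient tends to a nonzero multiple of
$$\sum_{g\in G}\omega^{\xi\cdot g}\,\kappa^{[g_3\ne0]}\,c^{[g_1\ne g_2]},$$
where a bracket equals $1$ if the condition holds and $0$ otherwise. When $\xi_1=-\xi_2$, this sum is $3(1-\kappa)(1-c)\ne0$.\cqfd

\begin{lemma}\label{flat}
A vector $v\in E$ of constant modulus is a multiple of some $\chi_\xi$. If $v\in E$ and $\re(v\overline{\chi_\xi})=0$, then $v\in i\R\chi_\xi$.
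\end{lemma}

{\bf Proof.} Let $v\ne0$ have constant modulus, and write $v=X\omega^{g_1}+Y\omega^{-g_1}$, with $X,Y$ functions of $(g_2,g_3)$. Then $X\overline Y=0$, so exactly one of $X,Y$ is nonzero at each point. Both have mean zero on every coordinate line, so neither can be nonzero at exactly one of the three points of such a line. Hence one of them vanishes on the whole line. It follows that $X=0$ or $Y=0$ everywhere. The same holds in the other two variables, which gives the first claim.

For the second, the spectrum of $v\overline{\chi_\xi}$ lies in $\prod_i\{0,\xi_i\}\subset\Z_3^3$. This set meets its opposite only at $0$. So $v\overline{\chi_\xi}$ is constant if it is purely imaginary.\cqfd

\subsection{The extremal problem}

Let $Q$ have spectrum in $\{\pm1\}^{18}$ and let $V=\sum_Dv(\gamma)e_\gamma$. For $\eps>0$, consider the function $F(x,y)=Q(x)+\eps{\rm e}^{iy}V(x)$ on $\T^{19}$ and the quotient
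$$J_\eps(F)=\frac{\|F\|_q^q}{\|P\|_q^q\,\big(\|\hat Q\|_s^s+\eps^2\|v\|_s^s\big)^{q/s}}\,.$$

\begin{lemma}\label{max}
For small $\eps$, the maximizers of $J_\eps$ are the nonzero multiples of translates of the six functions
$$F_\xi=P+\eps t_\eps{\rm e}^{iy}V_\xi\qquad(\xi\in\Xi),$$
where $t_\eps$ tends to a positive limit as $\eps\to0$.
\end{lemma}

{\bf Proof.} {\sl Step 1: the second variation at $P$.} Write the coefficients of a perturbation $U$ of $P$ as $\hat U(\epsilon)=\sum_Ju_J\prod_{j\in J}\epsilon_j$. Let ${\cal U}$ be the real subspace defined by $u_\emptyset=0$ and $u_{\{j\}}\in\R$ for every $j$. It is a complement of the tangent space at $P$ to the multiples of translates of $P$. By the inverse function theorem, every $Q$ near $P$ is a multiple of a translate of $P+U$ with $U\in{\cal U}$ small.

We have $U/P=\sum_Ju_J\prod_{j\in J}i\tan x_j$. For the probability proportional to $|P|^q$, the $\tan x_j$ are independent and symmetric, with variance $\tau=1/(q-1)<1$. Recall that
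$$|1+z|^q=1+q\re z+\frac q2\big((q-1)(\re z)^2+(\im z)^2\big)+o(|z|^2).$$
So on ${\cal U}$ the function $\|P+U\|_q^q/\|P\|_q^q$, which is of class $C^2$, has no linear term, and its quadratic term is at most $\frac q2\tau\sum|u_J|^2$. The function $\|1+\hat U\|_s^q$ has no linear term either, and its quadratic term is at least $\frac q2\sum|u_J|^2$. Therefore
\begin{equation}\label{hess}
\log J_\eps(P+U)=H(U)+o(\|U\|^2),
\end{equation}
where $H$ is a negative definite form on ${\cal U}$. The left-hand side does not depend on $\eps$.

{\sl Step 2: bounds for a maximizer.} Let $F$ be a maximizer, so that $J_\eps(F)\ge J_\eps(P)=1$. If $Q=0$, then $J_\eps(F)=O(\eps^{q-2q/s})$, which is impossible for small $\eps$. So we may assume that $\|\hat Q\|_s=1$. In Taylor's formula for $\|F\|_q^q$, the term linear in $V$ has integral zero in $y$. Hence
$$\big(1+\eps^2\|v\|_s^s\big)^{q/s}\le\frac{\|Q\|_q^q}{\|P\|_q^q}+C\eps^2\|v\|_s^2+C\eps^q\|v\|_s^q .$$
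The left-hand side is at least $1+\frac12\eps^2\|v\|_s^s+\frac12\eps^{2q/s}\|v\|_s^q$, and $2q/s<q$. For small $\eps$ we get
$$\Big(1-\frac{\|Q\|_q^q}{\|P\|_q^q}\Big)+\frac12\eps^2\|v\|_s^s\le C\eps^2\|v\|_s^2 .$$
The first term is nonnegative by (\ref{base}). As $s>2$, it follows that $v$ is bounded and that this first term is $O(\eps^2)$. By the equality case in (\ref{base}) and by (\ref{hess}), after a translation and a multiplication by a scalar we have
$$F=P+\eps U+\eps{\rm e}^{iy}V,$$
with $U\in{\cal U}$ and $v$ bounded independently of $\eps$.

{\sl Step 3: the limit problem.} Put $\Psi_\eps(U,v)=\eps^{-2}\log J_\eps(P+\eps U+\eps{\rm e}^{iy}V)$. It equals
$$\eps^{-2}\,\Omega(\eps U,\eps v)-\frac q{s\eps^2}\log\Big(1+\frac{\eps^2\|v\|_s^s}{\|1+\eps\hat U\|_s^s}\Big),$$
where $\Omega$ is a fixed $C^2$ function which vanishes at $0$ together with its gradient. So $\Psi_\eps$ converges in $C^2$, on bounded sets, to
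$$\Psi_0(U,v)=H(U)+\frac{q^2}{4\|P\|_q^q}B(v)-\frac qs\|v\|_s^s .$$
By Lemma \ref{toeplitz}, the middle term is $\lambda\|v\|_2^2-B'(v)$, where $\lambda>0$ and $B'$ is a nonnegative form with kernel $E$. Thus
$$\Psi_0(U,v)=H(U)-B'(v)+\frac1{|D|}\sum_{\gamma\in D}\Big(\lambda|v(\gamma)|^2-\frac qs|v(\gamma)|^s\Big).$$
The function $\lambda t^2-\frac qst^s$ has a unique maximum on $[0,\infty)$, at some $t_0>0$, and it is nondegenerate. By the first part of Lemma \ref{flat}, the maximizers of $\Psi_0$ are the points $(0,t_0{\rm e}^{i\vartheta}\chi_\xi)$. By the second part, the Hessian of $\Psi_0$ at $(0,t_0\chi_\xi)$ is negative definite on the hyperplane $\im\langle v,\chi_\xi\rangle=0$. Hence, for small $\eps$, the function $\Psi_\eps$ is strictly concave on a fixed ball ${\cal B}_\xi$ of this hyperplane, centered at $(0,t_0\chi_\xi)$.

{\sl Step 4: symmetry.} As $\eps\to0$, the maximizers of Step 2 accumulate only at maximizers of $\Psi_0$. After a translation in $y$, such a maximizer therefore lies in some ${\cal B}_\xi$, and it is the only maximizer there.

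Both $\Psi_\eps$ and ${\cal B}_\xi$ are invariant under the changes of sign of the coordinates. They are also invariant under each element of $G$ combined with the translation in $y$ which makes it fix ${\rm e}^{iy}V_\xi$. So the maximizer is fixed by all these maps. Invariance under the changes of sign gives $U=0$ and shows that $v$ depends on $g$ only. Invariance under $G$ then gives $v=t_\eps\chi_\xi$, with $t_\eps$ real and $t_\eps\to t_0$.

Finally, $J_\eps$ is invariant under $\sigma$ and under conjugation of the Fourier coefficients. Hence all six $\xi$ occur, with the same $t_\eps$.\cqfd

\subsection{Proof of Proposition \ref{three}}

Fix a small $\eps$ and let $\Lambda=(\{\pm1\}^{18}\times\{0\})\cup(D\times\{1\})$. Put $b_n=|\hat F_\xi(n)|/\|F_\xi\|_q$, which does not depend on $\xi$. Let $\theta$ be proportional to $2^{-18}$ on the first part of $\Lambda$ and to $\eps^2t_\eps^s/|D|$ on the second. Then
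$$\frac{\|Tu\|_q^q}{\|u\|_s^q}=\frac{J_\eps(Tu)}{J_\eps(F_\xi)}\,.$$
So $\|T\|=1$. The extremal vectors are unimodular, and their images are the unimodular multiples of translates of the functions $F_\xi/\|F_\xi\|_q$.

To check rigidity, let $Q+{\rm e}^{iy}W$ and $Q'+{\rm e}^{iy}W'$ be two such images with the same modulus. Then $W\overline Q=W'\overline{Q'}$ and $|Q|^2+|W|^2=|Q'|^2+|W'|^2$. Consequently
$$(|Q|^2-|Q'|^2)(|Q|^2-|W'|^2)=0 .$$
Both factors are trigonometric polynomials, and the second is not zero because $\eps$ is small. So $|Q|=|Q'|$. By the remark after (\ref{base}), $Q'=\zeta Q$ with $|\zeta|=1$, and then $W'=\zeta W$.

Put $\nu_r=(\gamma_r,1)$ and $f_\xi=|F_\xi|^{q-2}F_\xi$. By symmetry it suffices to examine $r=3$. The element $h=(1,1,0)$ of $G$ fixes $\gamma_3$. It acts on $F_\xi$, hence on $f_\xi$, as a translation in $y$ which multiplies ${\rm e}^{iy}$ by $\omega^{\pm(\xi_1+\xi_2)}$. So $\hat f_\xi(\nu_3)=0$ when $\xi_1=\xi_2$.

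On the other hand, $z\mapsto|z|^{q-2}z$ is of class $C^1$, so
$$\hat f_\xi(\nu_3)=\frac q2\,\eps t_\eps\,\widehat{\big(|P|^{q-2}V_\xi\big)}(\gamma_3)+o(\eps).$$
By Lemma \ref{toeplitz}, this is nonzero for small $\eps$ when $\xi_1=-\xi_2$. Each $\xi\in\Xi$ has exactly one pair of equal entries, and each of the three pairs occurs. The proposition follows.\cqfd

\section{The proof when $p'$ is not an even integer}

We fix the system of Proposition \ref{three} and write $\Gamma=\T^{19}$. For an extremal $u$ we now have $Rf_u=u$, so $|\hat f_u(n)|=a_n$ on $\Lambda$. Extremal vectors of different colours are not proportional. By compactness, there is $\rho<1$ such that
\begin{equation}\label{rho}
|\langle u,u'\rangle_{L^2(\theta)}|\le\rho\qquad\hbox{whenever $u$ and $u'$ have different colours.}
\end{equation}

Let $E_M$ be the set of frequencies $n=(n_1,\dots,n_M)$ of $\Gamma^M$ which carry $\nu_1,\nu_2,\nu_3$ at three distinct positions $j_1,j_2,j_3$, and an element of $\Lambda$ at every other position. For $n\in E_M$, let $a(n)$ be the product of the $a_{n_j}$ over these other positions.

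Choose one extremal vector $u_i$ of each colour $i$, and consider the $3^M$ functions $f_{u_{i_1}}\otimes\dots\otimes f_{u_{i_M}}$. They have norm $1$ in $L^p(\Gamma^M)$. For each $n\in E_M$,
\begin{equation}\label{quarter}
\hbox{a proportion $8/27$ of them have a coefficient of modulus at least $\beta^3a(n)$ at $n$.}
\end{equation}
We now show that a bounded number of functions of bounded norm cannot do this for all $n$.

\subsection{The lower bound on the polytorus}

\begin{proposition}\label{lower}
For all $m,K\ge1$ there is $M$ with the following property. If $F_1,\dots,F_m\in L^p(\Gamma^M)$ and $\sum\|F_i\|_p^p\le K$, then $\sum_i|\hat F_i(n)|<a(n)$ for some $n\in E_M$.
\end{proposition}

{\bf Proof.} For a set $W$ of positions, $R_W$ is the operator $R$ applied in each variable of $W$. By Lemma \ref{tensor}, it is a contraction from $L^p(\Gamma^W)$ to $L^{s'}(\theta^W)$, hence to $L^p(\theta^W)$. Let $S_j^i$ take the Fourier coefficient at $\nu_i$ in the $j$-th variable. It is a contraction between the corresponding $L^p$ spaces.

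We choose the constants in the following order:
\begin{itemize}
\item $\gamma=(9mK)^{-1/p}$, an integer $N>2^{s/2}(4/\gamma)^s$, and an integer $r\ge1$ with $N\rho^r\le1$;
\item $\eta=\min(\beta/3,\gamma/4)$, and $\delta\in(0,1)$ given by Lemma \ref{tensor} for this $\eta$ and all the systems $T^{\otimes l}$ with $l\le rN^2$;
\item for each $k\ge0$, a number $C_k$ such that the unit sphere of every normed space of dimension at most $m|\Lambda|^k$ has a $\gamma/2$-net with at most $C_k$ points;
\item $\vartheta_k=\big(3m(N+1)C_k\big)^{-1}$, and an integer $L_k\ge3^{3K/\vartheta_k}\big(3+18K(r+3)/\vartheta_k\big)$.
\end{itemize}
Put $k_0=0$ and $k_{t+1}=k_t+L_{k_t}$. We take $M=k_t$ for an integer $t\ge9mK/\delta$. Assume that
\begin{equation}\label{dom}
\sum_i|\hat F_i(n)|\ge a(n)\qquad\hbox{for every }n\in E_M .
\end{equation}

{\sl Step 1: a long window on which $R$ loses almost nothing.} The numbers $\sum_i\|R_{(k,M]}F_i\|_p^p$ increase with $k$ and lie in $[0,K]$. So there is $k$ among the $k_t$ such that the increase from $k$ to $k+L_k$ is at most $\delta/9m$. Let $W=(k,k+L_k]$ and $\vartheta=\vartheta_k$.

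By Markov's inequality, we can fix the frequencies at the positions beyond $W$ in such a way that the resulting sections $\Phi_i$ of $R_{(k+L_k,M]}F_i$ satisfy
$$\sum_i\|\Phi_i\|_p^p\le3K,\qquad\sum_i\big(\|\Phi_i\|_p^p-\|R_W\Phi_i\|_p^p\big)\le\frac\delta{3m}\,.$$
The $\Phi_i$ are functions on $\Gamma^k\times\Gamma^W$. Let $X$ be the disjoint union of $m$ copies of $\Gamma^k$. For $x=(i,y)\in X$, write $\Phi_i(y,\cdot)=h(x)\varphi_x$ with $h(x)\ge0$ and $\|\varphi_x\|_p=1$. Let $d\mu=h^p\,dx$, so that $\mu(X)\le3K$.

Call $x$ {\sl good} if $\|R_W\varphi_x\|_p\ge1-\delta$. The other points have measure at most $1/3m$. If $x$ is good and $B\subset W$ has at most $rN^2$ elements, Lemma \ref{tensor} gives extremal vectors $u_j$ and a unit function $\varphi'$ with
\begin{equation}\label{prod}
\Big\|\varphi_x-\Big(\bigotimes_{j\in B}f_{u_j}\Big)\otimes\varphi'\Big\|_p\le\eta .
\end{equation}
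For $j\in B$, the norm $\|S_j^i\varphi_x\|_p$ is then at most $\eta$ when $i$ is the colour of $u_j$, and at least $\beta-\eta>\eta$ otherwise. So this colour depends only on $x$ and $j$. We denote it by $c_j(x)$. In this way each good point gets a word $c(x)\in\{1,2,3\}^W$.

{\sl Step 2: choice of the three positions.} We use the Hamming distance between words. Call a word {\sl heavy} if the good points $x$ with $c(x)$ within $r+3$ of it have measure at least $\vartheta$.

Take a maximal family of heavy words at mutual distances larger than $2r+6$. It has at most $3K/\vartheta$ members, and every heavy word is within $2r+6$ of one of them. There is a set $W_0\subset W$ with $|W_0|\ge3^{-3K/\vartheta}L_k$ on which each member of the family is constant.

Choose at random a triple $\tau=(j_1,j_2,j_3)$ of distinct elements of $W_0$. A given heavy word fails to be constant on $\tau$ with probability at most $3(2r+6)/|W_0|$. By the choice of $L_k$, we can therefore fix $\tau$ so that the set
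$$Y=\{x\hbox{ good}\ :\ c(x)\hbox{ is heavy and is not constant on }\tau\}$$
satisfies $\mu(Y)\le\vartheta$. Put
$$\psi_x=R_{W\setminus\tau}S^1_{j_1}S^2_{j_2}S^3_{j_3}\varphi_x\in L^{s'}(\theta^{W\setminus\tau}).$$
Then $\|\psi_x\|_{s'}\le1$. If $x$ is good and $c(x)$ is constant on $\tau$, equal to $i$ say, then
\begin{equation}\label{small}
\|\psi_x\|_{s'}\le\|S^i_{j_i}\varphi_x\|_p\le\eta .
\end{equation}

{\sl Step 3: many of the $\psi_x$ are correlated with one vector.} By (\ref{dom}), the moduli of the $m$ functions $R_{[1,k]\cup W\setminus\tau}S^1_{j_1}S^2_{j_2}S^3_{j_3}\Phi_i$ have sum at least $1$ everywhere. Let $v_i$ be their phases. For $x=(i,y)$, let $w_x$ be the value at $y$ of $T^{\otimes k}$ applied to $v_i$ in its first $k$ variables. Then
$$\int_Xh(x)\langle\psi_x,w_x\rangle\,dx\ge1 .$$
All the $w_x$ lie in a subspace of $L^s(\theta^{W\setminus\tau})$ of dimension at most $m|\Lambda|^k$. Since $T^{\otimes k}$ is a contraction from $L^q(\theta^k)$ to $L^q(\Gamma^k)$, we also have
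$$\int_X\|w_x\|_s^q\,dx\le\int_X\|w_x\|_q^q\,dx\le m .$$
Put $\tilde w_x=w_x/\|w_x\|_s$, or $0$ if $w_x=0$. H\"older's inequality gives
$$\int_X|\langle\psi_x,\tilde w_x\rangle|^p\,d\mu\ge m^{-p/q}\ge\frac1m\,.$$
The integrand is at most $1$. The points which are not good contribute at most $1/3m$, and so do those where it is at most $\gamma^p$. Hence $|\langle\psi_x,\tilde w_x\rangle|>\gamma$ on a set of good points of measure at least $1/3m$. Using the net, we find a unit vector $w\in L^s$ and a set $Z$ of good points with
$$\mu(Z)\ge(N+1)\vartheta,\qquad|\langle\psi_x,w\rangle|\ge\gamma/2\quad\hbox{for }x\in Z .$$

{\sl Step 4: the contradiction.} By (\ref{small}), no point of $Z$ has a word which is constant on $\tau$. So no point of $Z\setminus Y$ has a heavy word. Since $\mu(Z\setminus Y)\ge N\vartheta$, we can pick successively $x_1,\dots,x_N\in Z\setminus Y$ whose words are at mutual distances larger than $r+3$. Choose $B\subset W\setminus\tau$, with $|B|\le rN^2$, such that any two of these words differ at $r$ positions of $B$ at least.

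By (\ref{prod}), $\psi_{x_l}$ is within $\eta$ of $U_l\otimes\psi'_l$ in $L^{s'}$. Here $\|\psi'_l\|_{s'}\le1$, and $U_l$ is a product, over $j\in B$, of extremal vectors of colours $c_j(x_l)$. By (\ref{rho}), the Gram matrix of the $U_l$ in $L^2(\theta^B)$ has norm at most $1+N\rho^r\le2$.

Let $\langle U_l,w\rangle_B$ denote the bracket taken in the variables of $B$ only; it is a function of the remaining variables. On one hand, H\"older's inequality gives $\|\langle U_l,w\rangle_B\|_s\ge\gamma/2-\eta\ge\gamma/4$. On the other hand, as $s>2$, we have pointwise
$$\sum_l|\langle U_l,w\rangle_B|^s\le\Big(\sum_l|\langle U_l,w\rangle_B|^2\Big)^{s/2}\le2^{s/2}\|w\|_{L^s(\theta^B)}^s .$$
Integrating, we get $N(\gamma/4)^s\le2^{s/2}$. This contradicts the choice of $N$.\cqfd

\subsection{Back to the disk}

{\bf Proof of Theorem \ref{cover}.} Take $M$ from Proposition \ref{lower}, applied to $m$ and to the constant $m(K/\beta^3)^p$. For a large integer $A$, put $\lambda=(A,A^2,\dots,A^{19M})$. As $A\to\infty$, the image of the Haar measure of $\T$ under $z\mapsto z^\lambda$ converges weakly to the Haar measure of $\Gamma^M$, and $n\mapsto n\cdot\lambda$ becomes injective on the finite set $E_M$. Choose an integer $J$ such that $J+n\cdot\lambda\ge0$ on $E_M$. Put
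$$\alpha_{J+n\cdot\lambda}=\beta^3a(n)\qquad(n\in E_M),$$
and let $\alpha$ vanish elsewhere.

Let $F$ be one of the $3^M$ continuous functions in (\ref{quarter}). The $L^p$ norm of $z^JF(z^\lambda)$ tends to $1$, and its coefficient at $J+n\cdot\lambda$ tends to $\hat F(n)$. Let ${\cal F}$ consist of the Riesz projections of the functions $2z^JF(z^\lambda)$. For large $A$, their norms are bounded by a constant $C_p$, and (a) holds because $8/27>1/4$.

Suppose that (b) fails for arbitrarily large $A$, and let $f_1,\dots,f_m$ be the corresponding functions. The functionals
$$\phi\longmapsto\int_\T\phi(z^\lambda)z^{-J}f_i(z)$$
on $C(\Gamma^M)$ are bounded by $K\|\phi(z^\lambda)\|_q$, which tends to $K\|\phi\|_q$. Along a subsequence, they converge to functions $F_i\in L^p(\Gamma^M)$ with $\|F_i\|_p\le K$. These satisfy $\sum_i|\hat F_i(n)|\ge\beta^3a(n)$ on $E_M$, which contradicts Proposition \ref{lower}. So (b) holds for large $A$.\cqfd

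{\bf Proof of Theorem \ref{main}, part 3.} Let $\alpha^j$ and ${\cal F}_j$ be given by Theorem \ref{cover} for $m=j$ and $K=4^j$. By (a), all the entries of $\alpha^j$ are at most $C_p$. Put
\begin{equation}\label{seq}
a=\sum_{j\ge1}2^{-j}\alpha^j .
\end{equation}
If $f_1,\dots,f_m\in H^p$ dominate $a$, then $2^jf_1,\dots,2^jf_m$ dominate $\alpha^j$. For large $j$ this contradicts (b). Hence $a\notin S(H^p)$.

Let $X$ be an $r$-convex lattice containing $H^p$. The inclusion is bounded, by the closed graph theorem. Property (a) gives
\begin{equation}\label{mean}
\alpha^j\le\Big(\frac4{|{\cal F}_j|}\sum_{f\in{\cal F}_j}|\hat f|^r\Big)^{1/r}.
\end{equation}
So the $\alpha^j$ are bounded in $X$. As $X$ is a quasi-Banach space, the series (\ref{seq}) converges in $X$.\cqfd

\section{Application to multipliers}

A sequence $\lambda$ is a {\sl multiplier} from $H^p$ to $\ell^r$ if $(\lambda_n\hat f(n))\in\ell^r$ for every $f\in H^p$. The solid hull determines the multipliers. We can now say when the converse holds.

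\begin{corol}
Let $1\le p<2$.
\begin{enumerate}
\item If $p=1$ or $p'$ is even, then $a\in S(H^p)$ if and only if $\sum|\lambda_na_n|<\infty$ for every multiplier $\lambda$ from $H^p$ to $\ell^1$.
\item Otherwise, there is $a\notin S(H^p)$ such that $(\lambda_na_n)\in\ell^r$ for every $r>0$ and every multiplier $\lambda$ from $H^p$ to $\ell^r$.
\end{enumerate}
\end{corol}

{\bf Proof.} 1. Only sufficiency needs a proof. The multipliers form the K\"othe dual of the Banach lattice $S(H^p)$. By the uniform boundedness principle and the Hahn--Banach theorem, the finite sections of $a$ are bounded in $S(H^p)$. By Section 3, they are dominated by a bounded sequence of functions in $H^p$. A locally uniform limit of a subsequence belongs to $H^p$ and dominates $a$.

2. Take $a$ as in (\ref{seq}). A multiplier is a bounded operator, so (\ref{mean}) shows that the sequences $\lambda\alpha^j$ are bounded in $\ell^r$. Hence $\lambda a\in\ell^r$.\cqfd

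For $p=1$, the multipliers into $\ell^1$ are described by Fefferman's theorem (see \cite{SS}): they are the sequences $\lambda$ such that
$$\sup_{m\ge1}\ \sum_{j\ge1}\Big(\sum_{jm\le n<(j+1)m}|\lambda_n|\Big)^2<\infty .$$
So Fefferman's inequalities are the only restrictions on the size of the coefficients of a function in $H^1$. For $p=3/2$, on the contrary, no family of such inequalities is sufficient.

\end{document}
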